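\documentclass{amsart}

\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{intu}{Intuition}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eit}{e^{it\Delta}}

\begin{document}

\title[A linear proof of the fractal $L^2$ estimate]{A short linear proof of the fractal $L^2$ restriction estimate of Du and Zhang}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the fractal $L^2$ restriction estimate of Du and Zhang in its full form, including the density parameter at scale $R^{1/2}$. As in their work, it follows that Schr\"odinger solutions with data in $H^s(\R^n)$, $s>\frac{n}{2(n+1)}$, converge almost everywhere to the data. The one substantial result we quote is the $l^2$ decoupling theorem. The argument is an induction on the weight, guided by hyperplanes that are read off from a convex function. It uses no multilinear estimate, refined Strichartz or refined decoupling estimate, wave packet decomposition, or pigeonholing.
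\end{abstract}

\maketitle

\section{Introduction}

Consider the free Schr\"odinger equation $iu_t-\Delta u=0$ on $\R^n\times\R$. We write its solution with initial data $f$ as
$$
\eit f(x)=(2\pi)^{-n}\int e^{i(x\cdot\xi+t|\xi|^2)}\widehat f(\xi)\,d\xi .
$$
Carleson \cite{C} asked how much Sobolev regularity forces $\eit f\to f$ almost everywhere as $t\to0$. On the line the answer is $s\ge\frac14$ \cite{C,DK}. In higher dimensions, sufficient conditions were found in \cite{Sj,V,L,B13,DGLZ}, among other papers, and Bourgain \cite{B16} proved that $s\geq\frac n{2(n+1)}$ is necessary. The matching positive result is due to Du, Guth and Li \cite{DGL} for $n=2$ and to Du and Zhang \cite{DZ} for $n\ge3$.

\begin{theorem}\label{thm-pc}
Let $n\ge1$ and $s>\frac n{2(n+1)}$. If $f\in H^s(\R^n)$, then $\eit f\to f$ almost everywhere as $t\to0$.
\end{theorem}

By density of Schwartz functions, this follows from a maximal inequality.

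\begin{theorem}\label{thm-max}
Let $n\ge1$ and $s>\frac n{2(n+1)}$. Then
$$
\Big\|\sup_{0<t\le1}|\eit f|\Big\|_{L^2(B^n(0,1))}\le C_s\|f\|_{H^s(\R^n)} .
$$
\end{theorem}

Behind these results is the main theorem of \cite{DZ}, a fractal $L^2$ restriction estimate. It is also an input to the recent preprint \cite{O} on the endpoint $s=\frac n{2(n+1)}$. Our purpose is to give a simple proof of it.

\begin{theorem}[{\cite[Theorem 1.6]{DZ}}]\label{thm-DZ}
Let $n\ge1$, $R\ge1$ and $1\le\alpha\le n+1$. Let $X=\bigcup_kB_k\subset B^{n+1}(0,R)$ be a union of lattice unit cubes such that $|X\cap Q|\lesssim\lambda$ for each lattice $R^{1/2}$-cube $Q$. Put\footnote{In \cite{DZ} the balls are written as lying inside $B^{n+1}(0,R)$, which gives a comparable constant if $X\subset B^{n+1}(0,R/2)$. Near the boundary that restriction has to be disregarded, as it is in the proof there. Otherwise a single cube nearly tangent to the sphere would have $\gamma\sim R^{-\alpha}$.}
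$$
\gamma=\sup_{z\in\R^{n+1},\ \rho\ge1}\rho^{-\alpha}\,\#\{k:B_k\subset B^{n+1}(z,\rho)\}.
$$
Then for every $\e>0$ and every $f$ with $\operatorname{supp}\widehat f\subset B^n(0,1)$,
$$
\|\eit f\|_{L^2(X)}\le C_\e\,\gamma^{\frac2{(n+1)(n+2)}}\lambda^{\frac n{(n+1)(n+2)}}R^{\frac\alpha{(n+1)(n+2)}+\e}\|f\|_2 .
$$
\end{theorem}

One can always take $\lambda=\gamma R^{\alpha/2}$, which gives the form most often applied.

\begin{corollary}\label{cor-DZ}
With $X$, $\gamma$ and $f$ as above,
$$
\|\eit f\|_{L^2(X)}\le C_\e\,\gamma^{\frac1{n+1}}R^{\frac\alpha{2(n+1)}+\e}\|f\|_2 .
$$
\end{corollary}

The proof becomes easier when $X$ is replaced by a general weight. A \emph{weight} is a bounded, compactly supported, measurable function $w\ge0$ on $\R^{n+1}$. It is an \emph{$R$-weight} if it vanishes almost everywhere outside $\R^n\times[-R,R]$. Set
$$
m_w(\rho)=\sup_{Q\text{ a $\rho$-cube}}\ \int_Qw^{\frac{n+1}2}.
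$$

\begin{theorem}\label{thm-w}
Let $n\ge1$, $R\ge1$, $\e>0$, and let $w$ be an $R$-weight. If $\operatorname{supp}\widehat f\subset[-1,1]^n$, then
$$
\int|\eit f|^2w\le C_\e R^\e\Big(m_w(R^{1/2})^n\sup_{1\le\rho\le R^{1/2}}m_w(\rho)\,m_w(R/\rho)\Big)^{\frac2{(n+1)(n+2)}}\|f\|_2^2 .
$$
\end{theorem}

This also contains Kim's sharpening \cite[Theorem 1.5]{K} of Theorem \ref{thm-DZ}, in which the densities below and above the scale $R^{1/2}$ are recorded separately.

The proof in \cite{DZ} is a broad-narrow analysis in the manner of \cite{BG,B13}. Its broad case rests on the multilinear refined Strichartz estimate \cite{DGLZ}. Its narrow case uses decoupling \cite{BD}, a decomposition of the solution into boxes, and an induction that requires seven parameters to be pigeonholed. Hickman's exposition \cite{H} treats Corollary \ref{cor-DZ}, for which the multilinear restriction estimate \cite{BCT} suffices in the broad case. Demeter \cite{D} simplified the multilinear refined Strichartz estimate by deriving it from refined decoupling \cite{GIOW} and multilinear Kakeya. The closest earlier work is Kim's \cite{K}, which already runs the argument mostly in weighted $L^2$. It uses wave packets, pigeonholing, refined decoupling and multilinear Kakeya.

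We keep from \cite{DZ} the idea of decoupling in one dimension less and then rescaling. Two changes remove the other machinery.

First, \emph{the induction acts on the weight}. By duality, decoupling lets us pass from a solution to its frequency pieces, provided that a suitable power of $w$ may be redistributed inside small cubes (Lemma \ref{lem-step}). Masses of larger sets hardly notice such a redistribution. So there is nothing to pigeonhole, and the solution is never cut up in physical space.

Second, \emph{the hyperplanes are chosen before the solution}. An elementary convexity argument (Lemma \ref{lem-plane}) attaches to each $R^{1/2}$-cube a hyperplane, depending only on $w$, in such a way that every tube crosses few of these hyperplanes transversally. This splits the solution linearly into a tangential and a transverse part. The transverse part can be estimated one frequency piece at a time, so no products of solutions appear.

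Both lemmas have ancestors. Lemma \ref{lem-plane} is a weak form of the planiness estimates that Guth \cite{G} obtained from polynomial hypersurfaces. The use of a convex potential for such purposes comes from Serre's compensated integrability \cite{Se}, and it is applied to Kakeya--Brascamp--Lieb inequalities in \cite{KBL}. We need only a lower bound for the trace of the Hessian, not for its determinant, and this allows a direct construction. Lemma \ref{lem-step} is a dual form of the inductive step in \cite{DGL,DZ,GIOW}. Iterating it gives a few-line proof of an inequality of Carbery, Iliopoulou and Wang \cite{CIW} (Lemma \ref{lem-tube}), which they deduced from refined decoupling; see also \cite{CLPY}.

Section \ref{sec-app} derives the other statements from Theorem \ref{thm-w}. Section \ref{sec-pf} proves Theorem \ref{thm-w}.

\medskip
\noindent\textbf{Notation.}
Throughout, $d=n+1$ and $z=(x,t)\in\R^d$. Constants implied by $\lesssim$ and $O(\cdot)$ may depend on $n$ and $\e$. Any further dependence is shown by a subscript. A $\rho$-cube is an axis-parallel cube of side $\rho$, and the lattice $\rho$-cubes are the sets $\rho l+[0,\rho)^d$ with $l\in\Z^d$. We write $c_l=(1+|l|)^{-2d}$, so that $\sum_lc_l\lesssim1$. For a measure $\nu$ we put $\overline\nu=\sum_q\nu(q)1_q$, where $q$ runs over the lattice unit cubes. In particular, $\overline w$ is obtained by averaging $w$ over each $q$.

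\section{Applications of Theorem \ref{thm-w}}\label{sec-app}

\subsection{Fractal $L^2$ estimates}

\begin{proof}[Proof of (Theorem \ref{thm-w} $\implies$ Theorem \ref{thm-DZ})]
Take $w=1_X$. Then $m_w(R^{1/2})\lesssim\lambda$, and $m_w(\rho)\lesssim\gamma\rho^\alpha$ for $\rho\ge1$. Hence $m_w(\rho)m_w(R/\rho)\lesssim\gamma^2R^\alpha$. Apply Theorem \ref{thm-w} and take square roots.
\end{proof}

To pass to measures we need the locally constant property. Let $u=\eit f$ with $\operatorname{supp}\widehat f\subset[-1,1]^n$. Then $u=u*\Psi$ for a fixed Schwartz function $\Psi$ on $\R^d$, so $|u|^2\lesssim|u|^2*|\Psi|$. Therefore $\sup_q|u|^2\lesssim\sum_lc_l\int_q|u(z+l)|^2dz$ for each lattice unit cube $q$. It follows that for any measure $\nu$,
\begin{equation}\label{eq-lc}
\int|u|^2d\nu\lesssim\sum_{l\in\Z^d}c_l\int|u(z+l)|^2\,\overline\nu(z)\,dz .
\end{equation}
Every space-time translate of $u$ is again a solution, and its data has the same Fourier support and the same $L^2$ norm. This observation takes care of all Schwartz tails in the paper.

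\begin{corollary}\label{cor-meas}
Let $0<\alpha\le d$, and let $\nu$ be a compactly supported measure on $\R^n\times[-R,R]$ with $\nu(B^d(z,\rho))\lesssim\rho^\alpha$ for all $z$ and all $\rho\ge1$. If $\operatorname{supp}\widehat f\subset[-1,1]^n$, then
$$
\int|\eit f|^2d\nu\lesssim R^{\frac\alpha{n+1}+\e}\|f\|_2^2 .
$$
\end{corollary}

\begin{proof}
The $(R+1)$-weight $w=\overline\nu$ satisfies $w\lesssim1$. Thus $w^{d/2}\lesssim w$, and $m_w(\rho)\lesssim\rho^\alpha$ for $\rho\geq 1$. Combine Theorem \ref{thm-w} with \eqref{eq-lc}.
\end{proof}

Corollary \ref{cor-meas} is the estimate behind the applications in \cite[Section 2]{DZ} to divergence sets, distance sets and Fourier decay.

\subsection{The Schr\"odinger maximal function}

For completeness we include the standard reduction. The localization in time is due to Lee \cite{L}.

\begin{proof}[Proof of Theorem \ref{thm-max}]
Frequencies $|\xi|\lesssim1$ are handled by Cauchy--Schwarz. Let $P$ be a Fourier multiplier whose symbol $\beta$ is smooth and supported in $\{\frac14\le|\xi|\le1\}$. By Littlewood--Paley decomposition, scaling and linearization, it suffices to prove the following. For any measurable $t:B^n(0,R)\to(0,R^2]$, the operator $Uf(x)=e^{it(x)\Delta}Pf(x)$ from $L^2(\R^n)$ to $L^2(B^n(0,R))$ satisfies $\|U\|^2\lesssim R^{\frac n{n+1}+\e}$.

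For $0\le j\le R$ let $U_jf$ be $Uf$ restricted to $\{x:jR<t(x)\le(j+1)R\}$. Push Lebesgue measure on this set forward by $x\mapsto(x,t(x)-jR)$. Corollary \ref{cor-meas} with $\alpha=n$ gives $\|U_j\|^2\lesssim R^{\frac n{n+1}+\e}$. If $|j-k|\ge10$, the kernel of $U_jU_k^*$ is either zero or
$$
(2\pi)^{-n}\int e^{i((x-y)\cdot\xi+(t(x)-t(y))|\xi|^2)}|\beta(\xi)|^2d\xi,
$$
where $|x-y|\le2R$ and $|t(x)-t(y)|\ge9R$. This is $O(R^{-n-1})$ by non-stationary phase, so $\|U_jU_k^*\|\lesssim R^{-1}$. The ranges of the $U_j$ are orthogonal, and Schur's test gives $\|UU^*\|\le\max_j\sum_k\|U_jU_k^*\|\lesssim R^{\frac n{n+1}+\e}$.
\end{proof}

\section{The inductive proposition and proof of Theorem \ref{thm-w}}\label{sec-pf}

Fix $\e>0$. Let $K\geq2$ be an integer, to be chosen large in terms of $n$ and $\e$ only. Implied constants do not depend on $K$ unless we write $\lesssim_K$.

Divide $I=[-1,1]^n$ into $K^n$ cubes $\tau=\xi_\tau+K^{-1}I$, and call this family $\cS$. A \emph{wave} is a function $u=\eit f$ with $\operatorname{supp}\widehat f\subset I$, and we write $\|u\|=\|f\|_2$. It is a \emph{$\tau$-wave} if $\operatorname{supp}\widehat f\subset\tau$. Each wave is a sum of $\tau$-waves $u_\tau$ with $\sum_\tau\|u_\tau\|^2=\|u\|^2$. Define
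$$
A(w)=\sup\Big\{\int|u|^2w:\ u\text{ a wave},\ \|u\|\le1\Big\},
$$
and define $A_\tau(w)$ in the same way using $\tau$-waves. By \eqref{eq-lc} and conservation of the $L^2$ norm, an $R$-weight $w$ with $R\ge1$ satisfies
\begin{equation}\label{eq-triv}
A_\tau(w)\lesssim A_\tau(\overline w),\qquad A(w)\lesssim A(\overline w)\lesssim R\sup\overline w .
\end{equation}

The statement we prove by induction differs from Theorem \ref{thm-w} only in ignoring scales below $K$. Put
$$
\Lambda_R(w)=m_w(R^{1/2})^n\sup_{K\le\rho\le R^{1/2}}m_w(\rho)\,m_w(R/\rho),\qquad\kappa=\frac2{d(d+1)} .
$$

\begin{proposition}\label{prop-main}
There are $K$ and $C$, depending only on $n$ and $\e$, such that
$$
A(w)\le CR^\e\Lambda_R(w)^\kappa
$$
for all $R\in\{K^2,K^4,K^6,\dots\}$ and all $R$-weights $w$.
\end{proposition}

Theorem \ref{thm-w} follows by rounding $R$ up to a power of $K^2$, because $m_w$ is nondecreasing and $m_w(K\rho)\le K^dm_w(\rho)$.

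\begin{intu}
Frequency $\xi$ travels in the direction $G(\xi)=(-2\xi,1)$. Suppose that $w$ is spread evenly over $N$ cubes of side $R^{1/2}$ inside an $R$-cube. We will put a hyperplane in each of them so that any tube crosses only about $N^{1/d}$ of the hyperplanes transversally. The transverse frequencies then see little of $w$. The tangential frequencies lie near a hyperplane, so they decouple with a better exponent. After rescaling they pose the same problem at radius $R/K^2$, and $\Lambda$ has not increased.
\end{intu}

\subsection{Choosing the hyperplanes}

\begin{lemma}\label{lem-plane}
Let $z_1,\dots,z_N$ be distinct points of $\Z^d$ and let $a_1,\dots,a_N>0$. There are unit vectors $e_1,\dots,e_N\in\R^d$ such that for every line $\ell$, with unit direction $v$, and every $b\ge1$,
$$
\sum_{j:\ \operatorname{dist}(z_j,\ell)\le b}a_j^{1/d}\,(e_j\cdot v)^2\lesssim b^{d-1}\Big(\sum_{j=1}^Na_j\Big)^{1/d}.
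$$
\end{lemma}

\begin{proof}
We build a convex function with small gradient and a corner of size $a_j^{1/d}$ at each $z_j$. The vector $e_j$ will be the direction in which it bends most near $z_j$.

\emph{Step 1: the convex function.} We use the classical variational construction from semi-discrete transport (see \cite{AHA}). Let $D\subset\R^d$ be the closed ball about $0$ with volume $\sum_ja_j$. Its radius is $L\sim(\sum_ja_j)^{1/d}$. For $h\in\R^N$ put
$$
\psi_h(y)=\max_j\,(z_j\cdot y-h_j),\qquad \Phi(h)=\int_D\psi_h(y)\,dy+\sum_ja_jh_j .
$$
The continuous function $\Phi$ is unchanged if the same constant is added to every $h_j$. On the set $\{\min_jh_j=0\}$ the integral is bounded below, so $\Phi(h)\to\infty$ there as $|h|\to\infty$. Hence $\Phi$ has a minimizer $h$. Let
$$
D_j=\{y\in D:\psi_h(y)=z_j\cdot y-h_j\}.
$$
The $z_j$ are distinct, so these compact sets overlap only in null sets. By dominated convergence, $0=\partial\Phi/\partial h_j=a_j-|D_j|$. In particular there are $y_j,y_j'\in D_j$ with $|y_j-y_j'|\ge a_j^{1/d}$.

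The function $\varphi(z)=\max_{y\in D}(z\cdot y-\psi_h(y))$ is convex and $L$-Lipschitz. It satisfies $\varphi(z_j)\le h_j$, and $\varphi(z_j+z)\ge h_j+z\cdot y$ for all $y\in D_j$. Therefore
\begin{equation}\label{eq-corner}
\varphi(z_j+z)+\varphi(z_j-z)-2\varphi(z_j)\ge|z\cdot(y_j-y_j')|\qquad(z\in\R^d).
\end{equation}

\emph{Step 2: its averaged Hessians.} Define quadratic forms
$$
H_j(v)=\int_{|z|<1/2}(v\cdot z)\,\big(v\cdot\nabla\varphi(z_j+z)\big)\,dz .
$$
By convexity and \eqref{eq-corner},
$$
\operatorname{tr}H_j=\int_{|z|<1/2}z\cdot\nabla\varphi(z_j+z)\,dz\ge\int_{|z|<1/2}\big(\varphi(z_j+z)-\varphi(z_j)\big)dz\gtrsim a_j^{1/d}.
$$

Fix a unit vector $v$, and compute $H_j(v)$ by integrating first along lines parallel to $v$. On each such line, the directional derivative $g=\partial_v\varphi$ is nondecreasing with values in $[-L,L]$. A chord of $B^d(z_j,\frac12)$, parametrized by arc length $s\in(-\sigma,\sigma)$, contributes
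$$
\int_{-\sigma}^\sigma s\,g(s)\,ds=\int_0^\sigma s\,\big(g(s)-g(-s)\big)\,ds .
$$
This lies between $0$ and the increase of $g$ along the chord. In particular $H_j$ is positive semidefinite. The open balls $B^d(z_j,\frac12)$ are disjoint, so the chords on any one line contribute at most $2L$ in total. Integrating over the lines parallel to $\ell$ and within distance $b+\frac12$ of it, we get
$$
\sum_{j:\ \operatorname{dist}(z_j,\ell)\le b}H_j(v)\lesssim b^{d-1}L .
$$
Finally, let $e_j$ be a unit eigenvector for the largest eigenvalue of $H_j$. Then $H_j(v)\ge\frac1d(\operatorname{tr}H_j)(e_j\cdot v)^2\gtrsim a_j^{1/d}(e_j\cdot v)^2$, and the lemma follows.
\end{proof}

\subsection{Decoupling and rescaling}

Here is the result we quote.

\begin{theorem}[Bourgain--Demeter \cite{BD}]\label{thm-BD}
Let $k\ge0$, $p=\frac{2(k+2)}k$ and $C_0\ge1$. Let $\eta_1,\dots,\eta_N\in B^k(0,C_0)$, with at most $C_0$ of them in any ball of radius $1/K$. Suppose that $F_i$ is a Schwartz function on $\R^{k+1}$ with Fourier support in
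$$
\{(\eta,s):\ |\eta-\eta_i|\le C_0K^{-1},\ |s-|\eta|^2|\le C_0K^{-2}\}.
$$
Then $\|\sum_iF_i\|_p^2\le C_{k,C_0,\e}K^\e\sum_i\|F_i\|_p^2$.
\end{theorem}

For $k\ge1$ this is \cite[Theorem 1.1]{BD}, after splitting the $F_i$ into boundedly many well separated families. For $k=0$ we have $p=\infty$ and $N\le C_0$, and it is trivial.

Let $L_\tau(x,t)=(K^{-1}(x+2t\xi_\tau),K^{-2}t)$, which has determinant $K^{-d-1}$. The substitution $\xi=\xi_\tau+\zeta/K$ shows that every $\tau$-wave $u$ satisfies $|u|=K^{-n/2}|\tilde u\circ L_\tau|$ for a wave $\tilde u$ with $\|\tilde u\|=\|u\|$. Consequently
\begin{equation}\label{eq-resc}
A_\tau(w)\le A(K^2\,w\circ L_\tau^{-1}).
\end{equation}

For $r\geq1$, an \emph{$r$-child} of $w$ is a weight $w'=K^2\,\tilde w\circ L_\tau^{-1}$, where $\tau\in\cS$ and $\tilde w$ is any weight such that
\begin{equation}\label{eq-redis}
\|\tilde w\|_{L^r(B)}\le\|w\|_{L^r(B)}\quad\text{for every lattice $K^2$-cube }B .
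\end{equation}
If $w$ is an $R$-weight and $K^2$ divides $R$, then its children are $R/K^2$-weights. Write $E^*$ for the union of the lattice $K^2$-cubes that meet a set $E$. A change of variables gives
\begin{equation}\label{eq-child}
\int_E(w')^r\le K^{2r-d-1}\int_{(L_\tau^{-1}E)^*}w^r .
\end{equation}

For a unit vector $e\in\R^d$, the cubes \emph{tangent} to $e^\perp$ are those in
$$
\cS(e)=\{\tau\in\cS:\ |e\cdot G(\xi)|<1/K\text{ for some }\xi\in\tau\},\qquad G(\xi)=(-2\xi,1).
$$

\begin{lemma}\label{lem-step}
Suppose that a family $\cS_B\subset\cS$ is given for each lattice $K^2$-cube $B$, and that either
\begin{enumerate}
\item[(a)] $r=\frac{d+1}2$, or
\item[(b)] $r=\frac d2$ and each $\cS_B$ has the form $\cS(e_B)$.
\end{enumerate}
Then for every weight $w$ and every wave $u$,
$$
\sum_B\int_B\Big|\sum_{\tau\in\cS_B}u_\tau\Big|^2w\lesssim K^\e\sup_{w'}A(w')\,\|u\|^2,
$$
where the supremum is over the $r$-children of $w$.
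\end{lemma}

\begin{proof}
Define $p$ by $\frac2p+\frac1r=1$. This is the exponent of Theorem \ref{thm-BD}, with $k=n$ in case (a) and $k=n-1$ in case (b). Fix a Schwartz function $\chi$ with Fourier support in the unit ball and $|\chi|\ge1$ on $[0,1]^d$. For $B=z_B+[0,K^2)^d$ put $F_\tau(z)=\chi(K^{-2}(z-z_B))u_\tau(z)$. On the Fourier support of $F_\tau$ we have $|\xi-\xi_\tau|\lesssim K^{-1}$ and $|s-|\xi|^2|\lesssim K^{-2}$. We claim that
\begin{equation}\label{eq-dec}
\Big\|\sum_{\tau\in\cS_B}F_\tau\Big\|_p^2\lesssim K^\e\sum_{\tau\in\cS_B}\|F_\tau\|_p^2 .
\end{equation}

In case (a) this is Theorem \ref{thm-BD}. In case (b), write $e_B=(e',e'')\in\R^n\times\R$. If $\cS_B$ is nonempty, then $|e''|\le\frac12+2\sqrt n|e'|$, so $|e'|\gtrsim1$. Hence the cubes of $\cS_B$ lie within $O(1/K)$ of the hyperplane $\{2e'\cdot\xi=e''\}$. Rotate $x$ so that this hyperplane is $\{\xi_n=c\}$, where $|c|\lesssim1$. For fixed $y\in\R$, the function
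$$
(x',t)\mapsto e^{ic^2t}F_\tau(x',y-2ct,t),\qquad x'\in\R^{n-1},
$$
has frequencies $(\xi',s-2c\xi_n+c^2)$, with $(\xi,s)$ in the Fourier support of $F_\tau$. These satisfy
$$
s-2c\xi_n+c^2-|\xi'|^2=s-|\xi|^2+(\xi_n-c)^2=O(K^{-2}).
$$
Also, any ball of radius $1/K$ contains $O(1)$ of the projected centers $\xi_\tau'$. Apply Theorem \ref{thm-BD} with $k=n-1$ for each $y$, and then Minkowski's inequality in $L^{p/2}(dy)$. This proves \eqref{eq-dec}.

Let $u_{\tau,l}(z)=u_\tau(z+K^2l)$. Since $p\ge2$ and $\chi$ decays rapidly,
$$
\|F_\tau\|_p^2\le\sum_{l\in\Z^d}\|F_\tau\|^2_{L^p(B+K^2l)}\lesssim\sum_lc_l\|u_{\tau,l}\|^2_{L^p(B)} .
$$
By H\"older's inequality on each $B$ and \eqref{eq-dec},
$$
\sum_B\int_B\Big|\sum_{\tau\in\cS_B}u_\tau\Big|^2w\lesssim K^\e\sum_lc_l\sum_{\tau\in\cS}\ \sum_B\|w\|_{L^r(B)}\|u_{\tau,l}\|_{L^p(B)}^2 .
$$
By the converse of H\"older's inequality on each $B$, the innermost sum equals $\sup_{\tilde w}\int|u_{\tau,l}|^2\tilde w$, taken over the weights $\tilde w$ that obey \eqref{eq-redis}. Since $u_{\tau,l}$ is a $\tau$-wave, \eqref{eq-resc} bounds this by $\sup_{w'}A(w')\|u_\tau\|^2$. Now sum in $\tau$ and $l$.
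\end{proof}

An \emph{$R$-tube} of frequency $\xi\in I$ is a set
$$
T=\{(x,t):\ |t|\le R,\ |x-x_0+2t\xi|\le R^{1/2}\}.
$$
Note that $L_\tau^{-1}$ takes an $R/K^2$-tube of frequency $\zeta$ to an $R$-tube of frequency $\xi_\tau+\zeta/K\in\tau$. Iterating case (a) gives the following inequality from \cite{CIW}.

\begin{lemma}\label{lem-tube}
Let $K$ be large enough, $R\in\{K^2,K^4,\dots\}$, and let $w$ be an $R$-weight. Then
\begin{equation}\label{eq-tube}
A(w)\lesssim_KR^\e\sup_T\|w\|_{L^{(d+1)/2}(T)},
\end{equation}
where $T$ runs over the $R$-tubes. If $R\ge K^4$, then $A_\tau(w)$ obeys the same bound with $T$ restricted to $R$-tubes whose frequency lies in $\tau$.
\end{lemma}

\begin{proof}
Let $r=\frac{d+1}2$, so that the power of $K$ in \eqref{eq-child} disappears. Write $\Theta_R(w)$ for the supremum in \eqref{eq-tube}. We prove $A(w)\le C'R^\e\Theta_R(w)$ by induction on $R$. For $R=K^2$ this follows from \eqref{eq-triv} with $C'=O(K^2)$, because $\sup\overline w\lesssim\Theta_R(w)$.

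Let $R\ge K^4$. Since $K^2\le R^{1/2}$, for every $R$-tube $T$ the set $T^*\cap\{|t|\le R\}$ is covered by $O(1)$ $R$-tubes. So \eqref{eq-child} gives $\Theta_{R/K^2}(w')\lesssim\Theta_R(w)$ for each $r$-child $w'$. By Lemma \ref{lem-step}(a) with $\cS_B=\cS$ and the inductive hypothesis,
$$
A(w)\lesssim K^\e\,C'(R/K^2)^\e\,\Theta_R(w)=K^{-\e}\cdot C'R^\e\Theta_R(w).
$$
For large $K$ the factor $K^{-\e}$ absorbs the implied constant, which proves \eqref{eq-tube}. The last assertion follows from \eqref{eq-resc} and \eqref{eq-tube} at radius $R/K^2$.
\end{proof}

\subsection{Proof of Proposition \ref{prop-main}}

Write $m=m_w$. Since $d/2\ge1$, Jensen's inequality gives
\begin{equation}\label{eq-jensen}
\int_q\overline w^{\,d/2}\le\int_qw^{d/2}\quad\text{for each lattice unit cube }q,\qquad\sup\overline w\le m(1)^{2/d}.
\end{equation}
If $R=K^2$, then $\Lambda_R(w)=m(K)^{d+1}\ge m(1)^{d+1}$. In this case the proposition follows from \eqref{eq-triv} and \eqref{eq-jensen}, provided that $C$ is at least a large multiple of $K^2$. So let $R\ge K^4$, and assume the proposition at radius $R/K^2$.

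For each lattice $R^{1/2}$-cube $Q$ put $a_Q=\int_Qw^{d/2}$. Inside each lattice $R$-cube, apply Lemma \ref{lem-plane}, dilated by $R^{1/2}$, to the cubes $Q$ with $a_Q>0$. This gives unit vectors $e_Q$. When $a_Q=0$, choose $e_Q$ arbitrarily. An $R$-tube $T$ of frequency $\xi$ meets $O(1)$ lattice $R$-cubes, and its axis is parallel to $G(\xi)$, where $|G(\xi)|\sim1$. Hence
\begin{equation}\label{eq-cross}
\sum_{Q:\ Q\cap T\ne\emptyset}a_Q^{1/d}\,|e_Q\cdot G(\xi)|^2\lesssim m(R)^{1/d}.
\end{equation}

Let $w_\tau$ be the restriction of $w$ to the union of those $Q$ for which $\tau\notin\cS(e_Q)$. Let $u$ be a wave with $\|u\|\le1$. On each $Q$, separate the tangent cubes $\tau$ from the others, and apply Cauchy--Schwarz to the latter:
\begin{equation}\label{eq-split}
\int|u|^2w\le2K^n\sum_{\tau\in\cS}\int|u_\tau|^2w_\tau+2\sum_Q\int_Q\Big|\sum_{\tau\in\cS(e_Q)}u_\tau\Big|^2w .
\end{equation}

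\medskip
\noindent\textbf{Transverse part.}
By \eqref{eq-jensen} and $a_Q\le m(R^{1/2})$,
$$
\int_Q\overline w^{\,(d+1)/2}\le m(1)^{1/d}a_Q\le\big(m(1)\,m(R^{1/2})^n\big)^{1/d}a_Q^{1/d}.
$$
Let $T$ be an $R$-tube of frequency $\xi\in\tau$. The weight $\overline{w_\tau}$ is the restriction of $\overline w$ to a union of cubes $Q$, each satisfying $|e_Q\cdot G(\xi)|\ge1/K$. So \eqref{eq-cross} gives
$$
\int_T\overline{w_\tau}^{\,(d+1)/2}\lesssim K^2\big(m(1)\,m(R^{1/2})^n\,m(R)\big)^{1/d}\lesssim_K\Lambda_R(w)^{1/d}.
$$
The last step uses $m(1)m(R)\le K^dm(K)m(R/K)$. By \eqref{eq-triv} and Lemma \ref{lem-tube}, $A_\tau(w_\tau)\lesssim_KR^\e\Lambda_R(w)^\kappa$. Thus the first term in \eqref{eq-split} is at most $C_1R^\e\Lambda_R(w)^\kappa$, where $C_1=C_1(n,\e,K)$.

\medskip
\noindent\textbf{Tangential part.}
Each $Q$ is a union of lattice $K^2$-cubes. By Lemma \ref{lem-step}(b), the second term in \eqref{eq-split} is $\lesssim K^\e\sup A(w')$, the supremum being over the $\frac d2$-children of $w$.

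Let $w'$ be such a child, and let $E$ be a $\rho$-cube with $\rho\ge K$. Then $L_\tau^{-1}E$ is a box of width $O(K\rho)$ and length $O(K^2\rho)$. As $K^2\le K\rho$, the set $(L_\tau^{-1}E)^*$ is covered by $O(K)$ cubes of side $K\rho$. For $r=\frac d2$, the factor in \eqref{eq-child} is exactly $K^{-1}$. Therefore
$$
m_{w'}(\rho)\lesssim m(K\rho)\qquad(\rho\ge K).
$$
Put $R'=R/K^2$. For $K\le\rho\le(R')^{1/2}$, the three scales $(R')^{1/2}$, $\rho$ and $R'/\rho$ are all at least $K$. Hence
$$
m_{w'}\big((R')^{1/2}\big)^n\,m_{w'}(\rho)\,m_{w'}\Big(\frac{R'}\rho\Big)\lesssim m(R^{1/2})^n\,m(K\rho)\,m\Big(\frac R{K\rho}\Big)\le\Lambda_R(w).
$$
That is, $\Lambda_{R'}(w')\lesssim\Lambda_R(w)$. By the inductive hypothesis, the second term in \eqref{eq-split} is at most $C_2K^\e\,C(R/K^2)^\e\Lambda_R(w)^\kappa$, where $C_2=C_2(n,\e)$.

\medskip
Adding the two parts, we obtain
$$
A(w)\le\big(C_1+C_2K^{-\e}C\big)R^\e\Lambda_R(w)^\kappa .
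$$
Choose $K$ so large that Lemma \ref{lem-tube} holds and $C_2K^{-\e}\le\frac12$. Then choose $C\ge2C_1$ large enough for the case $R=K^2$. This closes the induction and proves Proposition \ref{prop-main}, and with it Theorem \ref{thm-w}. \qed

\subsection{Remark}

Decoupling enters in $\R^{n+1}$ through Lemma \ref{lem-step}(a) and in $\R^n$ through Lemma \ref{lem-step}(b). The proof of Theorem \ref{thm-DZ} in \cite{DZ} depends on the same two cases, the first one through \cite{DGLZ}. The proof of decoupling in \cite{BD} itself uses multilinear estimates, so we make no claim of logical independence from them. The point is that, once decoupling is granted, the only further geometric input that Theorem \ref{thm-DZ} needs is Lemma \ref{lem-plane}.

\end{document}
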